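\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Holomorphic functions on the moduli space of connections]
{Holomorphic functions on the moduli space of irregular singular connections with varying exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 32G34, 34M40, 34M56, 32E10}

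\begin{abstract}
We study the holomorphic functions on the moduli space of meromorphic connections on a smooth projective curve when the exponents vary. Apart from a few cases on $\PP^1$, we prove that every holomorphic function over a neighborhood of a generic ramified exponent depends only on the exponents and the ordinary monodromy. If the poles are allowed to unfold, the same holds near an irregular singular exponent of any type. So the irregular Riemann--Hilbert correspondence does not extend holomorphically over these degenerations, however the Stokes data are renormalized. We also prove that the generalized isomonodromic deformation has no global unfolding in rank at least three.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(E,\nabla)$ be a connection of rank $r\geq2$ on a smooth projective curve $C$ of genus $g$, with poles along an effective divisor $D$. It has two elementary invariants. One is the characteristic polynomial of $\nabla|_D$, which we call the exponent, and the other is the monodromy. At a multiple point of $D$ one also needs the Stokes data. For a fixed general exponent, the Riemann--Hilbert correspondence identifies the moduli space of connections with a wild character variety. This variety is affine, so the moduli space is a Stein manifold. In this paper we determine which of its holomorphic functions survive when the exponent degenerates.

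For reduced $D$, the Riemann--Hilbert morphism is defined over the whole space of exponents, and its properness is the source of the geometric Painlev\'e property (\cite{IIS}). For irregular singularities, the wild character varieties of \cite{Boalch-1}, \cite{Boalch-Yamakawa} and \cite{Put-Saito} form families over the admissible deformations. In such a deformation neither the poles nor the eigenvalues of the leading terms collide.

The moduli space of connections has no such restriction. M.~Inaba constructed in \cite{Inaba-1} the moduli space of connections of generic ramified type. He designed it as a degeneration of the unramified and the regular singular moduli spaces, and obtained its symplectic form from a smooth family joining the three. In \cite{Inaba-2} he lifted the generalized isomonodromic deformation of \cite{JMU} to a small open subset of an unfolded moduli space, and left open the problem of a global theory. This raises two questions. Is there a family of character varieties which corresponds to such a degenerating family? Does the generalized isomonodromic deformation extend over it?

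The first question belongs to the confluence problem of J.-P.~Ramis (\cite{Ramis}). The known answers hold on sectors in the parameter space. Unfolded Stokes matrices were constructed by C.~Lambert, C.~Rousseau and J.~Hurtubise in \cite{LR}, \cite{HLR} and \cite{HR}. In rank two, M.~Klime\v{s} also treated colliding eigenvalues (\cite{Klimes-1}, \cite{Klimes-2}). On the side of character varieties, there are degenerations of the Painlev\'e cubics (\cite{CMR}) and birational maps from wild to tame character varieties (\cite{Klimes-2}, \cite{HY}). The formal monodromy has an essential singularity in the parameter, so the usual coordinates must be renormalized. These works do not determine which functions of the Stokes data can be made holomorphic on a full neighborhood of the degenerate parameter.

We prove that only the functions of the ordinary monodromy can. Let $\cM_U$ be the moduli space of stable connections whose exponents lie in a connected open set $U$.
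\begin{itemize}
\item Fix $D$, and let $U$ contain an exponent which is generic ramified at the multiple poles. For example, $U$ may be the space of all exponents. Then every holomorphic function on $\cM_U$ is, on a dense open subset, a function of the exponent and the monodromy (Theorem \ref{thm:ramified}).
\item Let the multiple points of $D$ split inside small discs. Then the same conclusion holds near every exponent, whatever its formal type. The monodromy is now taken outside the discs (Theorem \ref{thm:unfolded}).
\item Near a generic unramified exponent, a holomorphic vector field which lifts to the unfolded moduli space preserves the differences of the residue eigenvalues. For $r\geq3$, the generalized isomonodromic deformation therefore has no global unfolding (Theorem \ref{thm:vector} and Corollary \ref{cor:vector}).
\end{itemize}
The first statement excludes $\PP^1$ with at most two poles, one of which has order $2$ or $3$. The other two exclude $\PP^1$ with $\deg D\leq3$.

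In the first two cases, any holomorphic map from $\cM_U$ to a Stein space forgets the Stokes data. This applies in particular to any family of affine varieties in $U\times\C^q$. On $\PP^1$ with a single pole of order at least four, every holomorphic function on $\cM_U$ is constant on the fibers, although the general fibers and the ramified fibers are Stein. The simplest example is the degeneration of the Painlev\'e II surfaces to the Painlev\'e I surface. On the ramified fiber, the conclusion needs only one parameter and only continuity in it (Theorem \ref{thm:arc}). This covers the deformation of exponents used in \cite{Inaba-1}.

The proof is by holomorphic discs. The Stokes data of a generic ramified connection with given monodromy form the complement of a divisor in a product of projective spaces. This complement embeds in every nearby unramified fiber. A small disc crossing the divisor is sent to a punctured disc, and the puncture is filled in when one eigenvalue of the formal monodromy takes a certain value. Because of the essential singularity, this value is taken infinitely often as the exponent degenerates. The maximum principle then shows that a holomorphic function on the family, restricted to the ramified fiber, extends to the product of projective spaces.

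The description of Stokes data by configurations of recessive solutions is known; see \cite{Sibuya}, \cite{Boalch-2}, \cite{STWZ} and \cite{DH}. In rank two, our map forgetting one solution is a form of the removal of cusps in \cite{CMR} and \cite{Klimes-2}. The use of accumulating resonances goes back to Poincar\'e's proof of the non-existence of first integrals. It also occurs in the study of logarithmic terms in \cite{LR}.

\section{Moduli space of connections with varying exponents}

We first fix the local notation. Put $G=GL_r(\C)$ and $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. Let $\Delta$ be the unit disc and $P(z)$ a monic polynomial of degree $m\geq1$ with roots in $\Delta$. A local connection is a connection of rank $r$ near $\overline{\Delta}$ whose horizontal sections are the solutions of
\[
 P(z)\,\frac{dy}{dz}=A(z)\,y,
\]
where $A$ is holomorphic. We always assume that the minimal polynomial of $A(z_0)$ has degree $r$ at each root $z_0$ of $P$. The exponent is the pair $\nu=(P,\chi)$, where $\chi=\det(T-A)\bmod P$. We write
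\[
 \chi=(T-a_1)^r+\sum_{j=2}^r a_j\,(T-a_1)^{r-j}
\]
with polynomials $a_j(z)$ of degree less than $m$. Let $K_\nu^\circ$ be the companion matrix of $T^r+\sum_{j\geq2} a_jT^{r-j}$, with the coefficients in the last row, and put $K_\nu=a_1I+K^\circ_\nu$. Let $\lambda(\nu)$ be the sum of the residues of $\Tr A\,dz/P$.

A framing is a basis of the fiber at $z=1$. A framed local connection has a monodromy $M\in G$ along the unit circle, and $\det M=\ee(\lambda(\nu))$. We denote by $X(\nu,M)$ the set of isomorphism classes of framed local connections with exponent $\nu$ and monodromy $M$.

\begin{definition}\rm
(i) We call $\nu$ non-resonant if $P$ has simple roots and, at each root $z_0$, the eigenvalues $\theta_a$ of $A(z_0)/P'(z_0)$ are distinct modulo $\Z$. We call the $\theta_a$ the residue eigenvalues.

(ii) We call $\nu$ generic unramified if $P=z^m$, $m\geq2$ and $A(0)$ has distinct eigenvalues. Then $\theta_a$ denotes the residue of $\mu_a(z)dz/z^m$, where the $\mu_a(z)$ are the eigenvalues of $A(z)$. The formal monodromy is $(\ee(\theta_a))_a$.

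(iii) We call $\nu$ generic ramified if $P=z^m$, $m\geq2$, $a_2(0)=\cdots=a_r(0)=0$ and $a_r'(0)\neq0$.
\end{definition}

Case (iii) is the totally ramified case of \cite{Inaba-1} with a generic exponent. In the cases (ii) and (iii) we put
\[
 k=m-1,\qquad L=rk.
\]

\begin{lemma}\label{lem:normal}
Every local connection with exponent $\nu$ is isomorphic to one with $A=K_\nu+PR$, where $R$ is holomorphic. This also holds locally in holomorphic families. If $\nu$ is generic unramified or generic ramified, then the connection is isomorphic over $\C[[z]]$ to the one with $R=0$, and its automorphisms over $\C((z))$ are defined over $\C[[z]]$.
\end{lemma}

\begin{proof}
A cyclic covector gives an element of $GL_r(\C[z]/(P))$ which conjugates $A$ to $K_\nu$ modulo $P$. This group is generated by exponentials, so the element lifts to a gauge transformation. Nearby elements lift by adding small polynomial matrices.

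The unramified statement is the usual formal diagonalization. For the ramified one we recall the argument of \cite{Bremer-Sage}. The matrix $w=K^\circ_\nu$ is a uniformizer of the discrete valuation ring $\C[[z]][w]$. Filter the matrices by their order with respect to the lattices $w^j\C[[z]]^r$. Then $z^mR$ has order at least $L+1$. Modulo higher order, a term of order $j>L$ is the sum of a commutator $[Y,w]$ and a multiple of $z^m(w^{j-L})'$. So it is removed by a gauge transformation $1-Y+cw^{j-L}$, and we can iterate. The connection has slope $k-1/r$. Hence it is formally irreducible, and its automorphisms are scalars.
\end{proof}

We use the following classical theorem; see \cite{BV} and \cite[Chapters 5 and 10]{Sabbah}.

\begin{theorem}[Deligne, Malgrange, Sibuya]\label{thm:RH}
Germs of meromorphic connections of a given formal type are equivalent to Stokes filtered local systems on the circle whose graded object is of that type. Locally on a parameter manifold, holomorphic families correspond to holomorphic families.
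\end{theorem}

By Lemma \ref{lem:normal}, this theorem describes $X(\nu,M)$ in the cases (ii) and (iii). In case (ii), a Stokes filtration is determined by its flags in $2k$ equally spaced general directions. They are subject only to the transversality of consecutive flags and to the value of the formal monodromy. So the family of the varieties $X(\nu,M)$ over the set of matrices $M$ depends only on the suitably ordered formal monodromy. In case (i), a framed local connection is the same as a tuple of local monodromies with eigenvalues $\ee(\theta_a)$. This correspondence is holomorphic also in $\nu$.

Now take coordinate discs $\Delta_1,\ldots,\Delta_n\subset C$ with disjoint closures and positive integers $m_i$, not all equal to $1$. Put $d=\sum m_i$ and fix the degree of the bundles. We set
\[
 \cN=\Big\{(\nu_1,\ldots,\nu_n)\ \Big|\ \deg P_i=m_i,\ \sum_i\lambda(\nu_i)=\deg E\Big\},
\]
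and let $N\subset\cN$ be the affine space defined by $P_i=z^{m_i}$ for all $i$. Let
\[
 \pi\colon\cM\longrightarrow\cN
\]
be the moduli space of stable connections which restrict to local connections on the $\Delta_i$ and have no other poles. It is an analytic open subset of the relative moduli space of \cite{Simpson} over the space of divisors. The map $\pi$ is a submersion. Indeed, as in \cite[Theorem 3.1]{Inaba-1}, the obstruction space is dual to the space of traceless horizontal endomorphisms, which is zero. We write $\cM_S$ for the base change by $S\to\cN$. Stability is an open condition, and irreducible connections are stable.

By the monodromy of a point of $\cM$ we mean the representation $\rho$ of the fundamental group of $C\setminus\bigcup\Delta_i$. This group is free on $2g$ loops and all but one of the boundary loops $\gamma_1,\ldots,\gamma_n$. Adding a frame at the base point gives a $PGL_r(\C)$-bundle $\cM^{\fr}\to\cM$. A framed connection is obtained by gluing $\rho$ with an element of $X(\nu_i,\rho(\gamma_i))$ for each $i$.

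\begin{definition}\rm
A holomorphic function $f$ on $\cM_S$ is of monodromy type if there is a dense open subset on which $f(x)=f(y)$ whenever $x,y$ lie over the same point of $S$ and have isomorphic monodromy.
\end{definition}

We need two facts on the product map
\begin{equation}\label{eq:product}
 G^{2g}\times\prod_j \mathcal C_j\longrightarrow G,\qquad
 (A_l,B_l,M_j)\longmapsto\prod_l[A_l,B_l]\prod_jM_j,
\end{equation}
where the $\mathcal C_j$ are conjugacy classes. The first is standard: at an irreducible tuple, this map is a submersion to a coset of $SL_r(\C)$. For the second, call semisimple classes $\mathcal C_j$ generic if the product of all the eigenvalues is $1$, while no product of $r'$ eigenvalues from each class is $1$ for $0<r'<r$.

\begin{theorem}[{\cite[Theorem 5.1.1]{HLRV}}]\label{thm:HLRV}
For generic semisimple classes, the fiber of \eqref{eq:product} over $1$ is smooth and connected if it is not empty.
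\end{theorem}

\section{Stokes data of a ramified connection and of its unramified deformations}

A twisted $L'$-gon with monodromy $M$ is a sequence of lines $\ell_j\subset\C^r$ $(j\in\Z)$ such that $\ell_{j+L'}=M\ell_j$ and any $r$ consecutive lines span $\C^r$. These polygons form an open subset
\[
 \Pi_{L'}(M)\subset(\PP^{r-1})^{L'}.
\]
Take generators $v_j\in\ell_j$ with $v_{j+L'}=Mv_j$ and put $W_j=\det(v_j,\ldots,v_{j+r-1})$. For $L'=L$ we set
\begin{equation}\label{eq:h}
 h_a=\prod_{l=0}^{k-1}(-1)^{r-1}\frac{W_{a+lr+1}}{W_{a+lr}}\qquad(a\in\Z/r\Z).
\end{equation}
These numbers do not depend on the generators, and their product is $\det M$.

We call a generic unramified exponent nearly regular if the eigenvalues of $K^\circ_\nu(0)$ are the $r$-th roots of some $c\neq0$ up to a sufficiently small relative error. In this case we put $L'=L$. For a generic ramified exponent we put $c=-a_r'(0)$ and $L'=L-1$. In both cases the principal directions are the values of $\arg z$ for which $cz^{-L'}>0$. We number them clockwise as $\varphi_j=\varphi_0-2\pi j/L'$.

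\begin{lemma}\label{lem:polygon}
Let $\ell_j$ be the line of the most recessive solutions in the direction $\varphi_j$. If $\nu$ is generic ramified, these lines identify $X(\nu,M)$ with $\Pi_{L-1}(M)$. If $\nu$ is nearly regular, they identify $X(\nu,M)$ with the subvariety of $\Pi_L(M)$ defined by $h_a=\ee(\theta_a)$, where $\theta_a$ belongs to the solution $\ell_a$. Both identifications respect holomorphic families with fixed $\nu$.
\end{lemma}

\begin{proof}
Up to a common factor, the leading terms of the exponential factors are $\exp(-C_0(cz^{-L'})^{1/r})$ with $C_0>0$. In the direction $\varphi_0-2\pi x/L'$, the $r$ roots have the arguments $2\pi(x-j)/r$, $j\in\Z/r\Z$. So the factors are ordered, starting from the most recessive one, by the distance from $x$ to $j+r\Z$. In the nearly regular case, the small error changes neither the order at $x\in\frac14+\frac12\Z$ nor the transpositions between consecutive such points.

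For such $x$, label the $i$-dimensional member of the Stokes filtration by the interval $I$ of the $i$ integers nearest to $x$. The Stokes condition says that, for $i<r$, this member changes exactly when $I$ changes. So a Stokes filtration is a system of subspaces $F_I$ of dimension $|I|\leq r$, increasing in $I$, with $F_{I+L'}=MF_I$, and with $F_I\neq F_{I+1}$ for $|I|<r$. By induction $F_I=\bigoplus_{j\in I}\ell_j$. Conversely, every twisted polygon gives such a system.

In the ramified case the graded object is determined by $\det M$. In the other case, normalize $\tilde v_j\in\ell_j$ by a fixed formal solution for each class modulo $r$. Then $M\tilde v_j=\ee(\theta_j)\tilde v_{j+L}$. The solution $\tilde v_j$ keeps its asymptotic expansion for $|x-j|\leq r/2-1/4$, since its factor only rises in the order as $x$ moves away from $j$. So the determinant of $r$ consecutive $\tilde v_j$ is that of the formal solutions in cyclic order. If $v_j=c_j\tilde v_j$, we get $(-1)^{r-1}W_{j+1}/W_j=c_{j+r}/c_j$, and hence $h_a=c_{a+L}/c_a=\ee(\theta_a)$. Now apply Theorem \ref{thm:RH}.
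\end{proof}

\begin{lemma}\label{lem:divisor}
Assume that $m\geq3$ or that $M$ has distinct eigenvalues. Then the $L-1$ determinants defining the complement of $\Pi_{L-1}(M)$ in $(\PP^{r-1})^{L-1}$ give reduced divisors without common components.
\end{lemma}

\begin{proof}
If $m\geq3$, then $L-1>r$, and they are generic determinants in different sets of vectors. If $m=2$, they are $\det(v_1,\ldots,v_{r-1},Mv_1)$ and its shifts. For $r=2$ we get the two eigenlines of $M$. For $r\geq3$ this polynomial is irreducible over $\C(v_1)$. It has no factor in $v_1$ alone, since the eigenvectors of $M$ have codimension at least two. Its shifts have different multidegrees.
\end{proof}

We compare the two kinds of polygons by forgetting a vertex. Put $e=\lfloor r/2\rfloor$ and index the vertices of an $(L-1)$-gon by $\Z\setminus(e+L\Z)$. Its consecutive determinants which straddle the gap are
\[
 \delta_a=\det(v_a,\ldots,\widehat{v_e},\ldots,v_{a+r})\qquad(e-r<a<e).
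\]
Note that $\delta_0$ is one of them.

\begin{lemma}\label{lem:insert}
Fix non-zero numbers $h_a$ $(a\in\Z/r\Z)$ whose product is $\det M$.
\begin{enumerate}
\item[(i)] Every $p\in\Pi_{L-1}(M)$ extends uniquely to a twisted $L$-gon satisfying \eqref{eq:h}. The extension is algebraic in $(M,h,p)$.
\item[(ii)] On the set of $(M,p)$ where $\delta_0$ is the only one of the $L-1$ determinants which vanishes, there is a holomorphic function $q$ without zeros which has the following property. Let $p(\xi)$ be a small holomorphic disc with $(M,p(0))$ in this set, on which $\delta_0$ has a simple zero. If $h_0=q(M,p(0))$, then the $L$-gons given by {\rm(i)} for $\xi\neq0$ extend holomorphically in $\Pi_L(M)$ over $\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $e-r<j\leq e$, the determinant $W_j$ is a linear form $\alpha_j$ in $v_e$. The conditions \eqref{eq:h} read
\[
 \alpha_{a+1}(v_e)=h_a\kappa_a\,\alpha_a(v_e)\qquad(e-r<a<e),
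\]
where $\kappa_a$ is, up to sign, a Laurent monomial in the determinants which do not straddle the gap. Define $c_j\neq0$ by $c_0=1$ and $c_{a+1}=h_a\kappa_ac_a$. We have to solve $\alpha_j(v_e)=c_j$ for all $j$. Evaluating the $\alpha_j$ on $v_{e+1},v_{e-r+1},\ldots,v_{e-1}$ gives a triangular matrix, from which we obtain
\[
 \det(\alpha_j)_j=\pm\prod_{e-r<a<e}\delta_a .
\]
This proves (i).

Suppose that only $\delta_0$ vanishes. Any $r-1$ consecutive vertices are still independent. So $\alpha_0$ and $\alpha_1$ are non-zero, and both have the span of $v_0,\ldots,\widehat{v_e},\ldots,v_r$ as kernel. Define $q$ by $\alpha_1=q\kappa_0\alpha_0$. If $h_0=q(M,p(0))$, then $\beta=(\alpha_1-h_0\kappa_0\alpha_0)/\xi$ is holomorphic on the disc. The forms $\beta$ and $\alpha_j$ $(j\neq1)$ have the determinant $\pm\xi^{-1}\prod\delta_a$, which has no zero. So the equations $\beta(v_e)=0$ and $\alpha_j(v_e)=c_j$ $(j\neq1)$ have a holomorphic solution. It also satisfies $\alpha_1(v_e)=c_1$, which proves (ii).
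\end{proof}

Next we show that forgetting a vertex is the limit of the Riemann--Hilbert correspondence.

\begin{lemma}\label{lem:dichotomy}
Consider $dy/d\tau=-(\Lambda(\tau)+E(\tau))y$ on $[0,\infty)$, with continuous coefficients and $\Lambda=\diag(\Lambda_a)$. Suppose that there are $\delta>0$ and a continuous real function $\gamma$ such that $\mathrm{Re}\,\Lambda_a\geq\gamma+\delta$ for $a\leq i$, $\mathrm{Re}\,\Lambda_a\leq\gamma-\delta$ for $a>i$, and $\|E\|\leq\delta/5$. Then the solutions for which $y(\tau)\exp\int_0^\tau\gamma$ is bounded form a space of dimension $i$. If $(\Lambda,E,\gamma)$ converges locally uniformly with $\delta$ fixed, then these spaces converge.
\end{lemma}

\begin{proof}
The roughness theorem for exponential dichotomies (\cite[Lecture 4]{Coppel}) gives the dimension, and the bound $|y(\tau)|\exp\int_0^\tau\gamma\leq3|y(0)|$ on this space. The bound passes to any limit of these spaces, and so it determines the limit.
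\end{proof}

\begin{definition}\rm
Let $\nu(t)$ be a holomorphic family of exponents on a disc, with $P=z^m$ and with $\nu(0)$ generic ramified. Put $c=-\partial_za_r(0,0)$ and $s(t)=-a_r(0,t)/c$. We call $\nu(t)$ a transversal arc if $s\not\equiv0$ and $a_j(0,t)=O(s(t))$ for $2\leq j<r$.
\end{definition}

Every arc with $s'(0)\neq0$ is transversal. So is the deformation by $w^r=z+t^r$ of a totally ramified generic exponent which is used in the proof of \cite[Theorem 4.1]{Inaba-1}.

Given a transversal arc, choose a real number $\vartheta$ with
\begin{equation}\label{eq:direction}
 (L-1)\vartheta\equiv\arg c+(1-r)\pi\pmod{2\pi},
\end{equation}
and a ray $\arg t=\omega$ along which $\arg(-s(t))$ tends to $\vartheta$. We write $t\Rightarrow0$ when $t\to0$ and $\arg t\to\omega$. Put
\[
 \varphi_j=\vartheta+(r-2j)\pi/L.
\]
The condition \eqref{eq:direction} means that $\arg(csz^{-L})$ tends to $0$ on the rays $\arg z=\varphi_j$.

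\begin{proposition}\label{prop:limit}
For $t\Rightarrow0$, the exponent $\nu(t)$ is nearly regular with the principal directions $\varphi_j$, and the following hold.
\begin{enumerate}
\item[(i)] For every holomorphic germ $q(t)$ with $q(0)\neq0$, there is a sequence $t_l\Rightarrow0$ such that $\ee(\theta_0(t_l))=q(t_l)$.
\item[(ii)] Let $x(t,p)$ be a holomorphic family of framed local connections with exponent $\nu(t)$. The vertices $\ell_j$ of $x(t,p)$ with $j\notin e+L\Z$ converge for $t\Rightarrow0$, locally uniformly in $p$, to the consecutive vertices of the $(L-1)$-gon of $x(0,p)$. Adding $2\pi/(L-1)$ to $\vartheta$ shifts the numbering of the limit by one step.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $a_j=O(|z|+|s|)$ for $j\geq2$ and $-a_r=c(z+s)+o(|z|)$ as $(z,t)\to0$. On a region where $|z+s|$ is comparable to $|z|+|s|$, the eigenvalues of $K^\circ_{\nu(t)}$ are therefore
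\begin{equation}\label{eq:eigen}
 \mu_a=(c(z+s))^{1/r}(1+o(1)),
\end{equation}
with all $r$ determinations of the root. Putting $z=0$ gives the first assertion.

(i) Cauchy's formula on $|z|=|s|/2$ gives
\[
 \theta_0(t)=\binom{1/r}{k}\mu_0(0)\,s^{-k}(1+o(1)).
\]
Here $\arg\mu_0(0)$ tends to $k\varphi_0=k\vartheta+\pi$, and $\arg s$ tends to $\vartheta+\pi$. So $\theta_0$ is a convergent Puiseux series of negative order whose leading term is real on the ray $\arg t=\omega$. The same is true of $\theta_0-\log q/(2\pi\sqrt{-1})$. A change of the Puiseux coordinate which is tangent to the identity reduces this series to its leading term. So it takes integer values on a sequence $t_l\Rightarrow0$.

(ii) Write $A=K_{\nu(t)}+z^mR$. Let $e<j<e+L$. Then $\psi_j=\varphi_j-\vartheta+\pi$ lies in $(-\pi,\pi)$. So the ray $\arg z=\varphi_j$ avoids the direction of $-s$, and \eqref{eq:eigen} holds on a sector around it. Remove the scalar part $a_1$ and apply the Vandermonde matrix $V$ of the $\mu_a$. With $\varrho=|c(z+s)|^{1/r}$ we have
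\[
 z^mV^{-1}RV=O(|z|^m\varrho^{1-r})=o(\varrho),\qquad
 z^mV^{-1}V'=O(|z|^k)=o(\varrho),
\]
where the second estimate uses Cauchy's inequality. On a short fixed segment of the ray, use the time $\tau$ defined by $d\tau=-\varrho|z|^{-m}d|z|$. The system takes the form of Lemma \ref{lem:dichotomy} with $E$ uniformly small. The $\Lambda_a$ are the $r$-th roots of $\zeta/|\zeta|$, where
\[
 \zeta=c(z+s)z^{-L}=csz^{-L}(1+z/s).
\]
Up to $o(1)$, the argument of $\zeta$ lies between $0$ and $\psi_j$, and for $t=0$ it equals $\psi_j$. So the real part of the principal root exceeds that of the others by a fixed amount. By Lemma \ref{lem:dichotomy}, $\ell_j$ converges to the most recessive line of $x(0,p)$ on this ray. This line is the vertex in the principal direction $\varphi_j+\psi_j/(L-1)$ of $\nu(0)$. These directions decrease by $2\pi/(L-1)$ when $j$ increases by one, and they move together with $\vartheta$.
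\end{proof}

\section{Holomorphic functions near a fiber of generic ramified type}

In this section the divisor is fixed. We prove the following two theorems.

\begin{theorem}\label{thm:ramified}
Assume that $g\geq1$, or that $n\geq3$, or that no $m_i$ is $2$ or $3$. Let $U\subset N$ be a connected open set. Suppose that $U$ contains an exponent whose leading term has a single eigenvalue at each multiple pole. Then every holomorphic function on $\cM_U$ is of monodromy type.
\end{theorem}

\begin{theorem}\label{thm:arc}
Let $S\to N$ be a holomorphic map from a disc whose component on $\Delta_1$ is a transversal arc. Let $f$ be a continuous function on $\cM_S$ which is holomorphic on each fiber. Let $x,y$ be points over $t=0$ which are isomorphic on $C\setminus\Delta_1$. If $m_1\leq3$, assume that their monodromy $\rho$ is irreducible and that $\rho(\gamma_1)$ has distinct eigenvalues. Then $f(x)=f(y)$.
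\end{theorem}

We first prepare local parameters. Let $(B,o)$ be a germ of a manifold. Take holomorphic families of exponents $\nu(b)$ with $P=z^m$ and of matrices $M(b)$ with $\det M(b)=\ee(\lambda(\nu(b)))$. Suppose that $\nu(o)$ is generic ramified, and put $\Pi=\Pi_{L-1}(M(o))$. A chart is a holomorphic family
\[
 x(b,p)\in X(\nu(b),M(b)),
\]
defined for $b$ near $o$ and $p$ in an open subset of $\Pi$, such that $x(o,p)$ has the polygon $p$.

Charts exist around every point of $\Pi$. Indeed, Lemma \ref{lem:polygon} gives a family with exponent $\nu(o)$, parametrized by $p$ and by the monodromy $M'$ near $M(o)$ in its coset of $SL_r(\C)$. Write it as in Lemma \ref{lem:normal} and replace $K_{\nu(o)}$ by $K_{\nu(b)}$. By the implicit function theorem, we can choose $M'=M'(b,p)$ so that the new monodromy is $M(b)$.

\begin{proposition}\label{prop:liouville}
Let $B$ be a disc and $\nu(t)$ a transversal arc. If $m=2$, assume that $M(0)$ has distinct eigenvalues. For $t\neq0$, let $X_t'$ be a subset of $X(\nu(t),M(t))$ which contains the irreducible connections, and which is the whole set if $m\leq3$. Let $u_t$ be a function on $X'_t$ which is holomorphic on holomorphic families. Suppose that $\Pi$ is covered by charts which lie in $X'_t$ for $t\neq0$, and in which $u_t(x(t,p))$ converges locally uniformly as $t\to0$. Then all these limits are equal to one constant.
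\end{proposition}

\begin{proof}
Choose $\vartheta$ as in \eqref{eq:direction}. For $t\Rightarrow0$, Lemma \ref{lem:insert} (i) and Lemma \ref{lem:polygon} give an embedding
\[
 \iota_t\colon\Pi_{L-1}(M(t))\longrightarrow X(\nu(t),M(t)).
\]
In a chart, let $\phi_t(p)$ be the polygon of $x(t,p)$ with the vertex $\ell_e$ forgotten. The maps $\phi_t$ are holomorphic, and they converge to the identity by Proposition \ref{prop:limit} (ii). So they have local inverses which converge to the identity. By the uniqueness in Lemma \ref{lem:insert} (i), we have $\iota_t(p)=x(t,\phi_t^{-1}(p))$. Hence the limits in the charts patch to a holomorphic function $u_0$ on $\Pi$, and
\begin{equation}\label{eq:convergence}
 u_t\circ\iota_t\longrightarrow u_0\qquad(t\Rightarrow0)
\end{equation}
locally uniformly on $\Pi$.

Let $p_*$ be a general point of a component of the divisor $\delta_0=0$. By Lemma \ref{lem:divisor}, we can parametrize a neighborhood of $p_*$ as $p(t;\xi,\eta)$, with $|\xi|,|\eta|\leq\epsilon$ and holomorphically in $t$, so that $\xi$ is the determinant $\delta_0$ for the monodromy $M(t)$. Fix $\eta$. By Proposition \ref{prop:limit} (i), there is a sequence $t_l\Rightarrow0$ with
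\[
 \ee(\theta_0(t_l))=q\big(M(t_l),p(t_l;0,\eta)\big).
\]
By Lemma \ref{lem:insert} (ii), the family $\xi\mapsto\iota_{t_l}(p(t_l;\xi,\eta))$ extends holomorphically over $\xi=0$.

We check that this disc lies in $X'_{t_l}$ when $m\geq4$. Consider the vertices $\ell_j$ with $0\leq j<L$ and $j\neq e$. Since $p_*$ is general and $\epsilon$ is small, the only set of at most $r$ of them which can be dependent has the indices $J=\{0,\ldots,r\}\setminus\{e\}$. A subconnection of rank $r'$, with $0<r'<r$, contains the lines $\ell_j$ for $r'$ classes $j$ modulo $r$. So it contains at least $kr'-1\geq r'+1$ of our vertices. Any $r'+1$ of these are dependent, so their index set must be exactly $J$. But then the subconnection contains $\ell_0$, hence $\ell_{2r}$, and $2r\notin J$. So all the connections on the disc are irreducible.

Now apply the maximum principle to $u_{t_l}$ on the disc and use \eqref{eq:convergence}. We get
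\[
 |u_0(p(0;\xi,\eta))|\leq\max_{|\xi'|=\epsilon}|u_0(p(0;\xi',\eta))|\qquad(0<|\xi|\leq\epsilon).
\]
So $u_0$ is bounded near $p_*$. By Proposition \ref{prop:limit} (ii), each of the $L-1$ determinants is $\delta_0$ for a suitable $\vartheta$, while $u_0$ does not depend on $\vartheta$. Riemann's extension theorems show that $u_0$ extends to $(\PP^{r-1})^{L-1}$. Hence it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arc}]
Deform the restrictions of $x$ to $\Delta_2,\ldots,\Delta_n$ over $S$ by Lemma \ref{lem:normal}, keeping $R$ fixed. Keep the monodromy along the $2g$ remaining generators fixed. We obtain a family of connections on $C\setminus\Delta_1$ with some monodromy $M(t)$ along $\gamma_1$. Let $X_t'$ consist of the local connections on $\Delta_1$ whose gluing with this family is stable, and let $u_t$ be given by $f$. The connections $x(0,p)$ are irreducible and stability is open, so small charts lie in $X'_t$. If $m_1\leq3$, the monodromy stays irreducible for small $t$, so every gluing is stable. Thus Proposition \ref{prop:liouville} applies.
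\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramified}]
We may assume that $m_1\geq2$. Let $f$ be holomorphic on $\cM_U$. We regard it as a function on $\cM^{\fr}_U$ and put $\Phi=(\pi,\rho)$.

{\it Step 1.} We show that $f$ factors through $\Phi$ on a non-empty open set. The set $U$ contains an exponent $\nu^0$ which is generic ramified at the multiple poles and non-resonant at the simple poles. Let $B$ be the set of pairs $b=(\nu,\rho)$, with $\nu$ near $\nu^0$, such that $\det\rho(\gamma_i)=\ee(\lambda(\nu_i))$ at the multiple poles and $\rho(\gamma_i)$ has the eigenvalues prescribed by $\nu_i$ at the simple poles. Eliminating $\rho(\gamma_1)$, we see that $B$ is a manifold and that $B\to N$ is a submersion with irreducible fibers. Take a general point $o$ over $\nu^0$. If $g\geq1$ or $n\geq3$, its representation is irreducible. By the first fact on \eqref{eq:product}, all the $\rho(\gamma_i)$ then have distinct eigenvalues.

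Choose a chart $x_i(b,p_i)$ at each multiple pole. Gluing gives a map $(b,(p_i))\mapsto\cM^{\fr}_U$. It is a local isomorphism near $b=o$, because it is so on the fiber over $\nu^0$ and both sides are smooth over $N$.

Fix $i$ and the $p_j$ with $j\neq i$. Then $f$ becomes a function on subsets of the $X(\nu_i,\rho(\gamma_i))$ as in the preceding proof. Fix $p_i^0$ in the chart and subtract $f(x_i(b,p_i^0))$ from this function. Call the result $H$. In coordinates on $B$, a general line through $o$ gives a transversal arc on $\Delta_i$. Cover $\Pi$ by charts, including $x_i$. Suppose that $H$ is not zero in all of them over this line, and let $j$ be its smallest order of vanishing along $t=0$. By Proposition \ref{prop:liouville}, the limit of $H/t^j$ is a constant. This constant is not zero by the choice of $j$, but the limit vanishes at $p_i^0$. This is a contradiction. So $H(x_i(b,p_i))$ vanishes over a general line, and hence identically. Thus $f$ does not depend on any $p_i$.

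{\it Step 2.} We describe the general fiber. Let $U^\circ\subset U$ be the set of exponents which are generic unramified or non-resonant at each pole, and for which no sum of $r'$ of the $\theta_a$ from each pole is an integer for $0<r'<r$. All connections with such exponents are irreducible.

Let $\mathcal B$ be the variety of representations $\rho$ together with a twisted $L_i$-gon at each multiple pole and an ordering of distinct eigenvalues at each simple pole. Here $L_i=r(m_i-1)$. Eliminating $\rho(\gamma_1)$ shows that $\mathcal B$ is irreducible. It maps to a torus by \eqref{eq:h} and the eigenvalues. By Lemma \ref{lem:polygon} and the remark after Theorem \ref{thm:RH}, the fiber $\cM^{\fr}_\nu$ for $\nu\in U^\circ$ is isomorphic, compatibly with $\rho$, to a fiber of this map.

Let $\mathcal B^\circ$ be the dense open subset on which forgetting $\ell_e$ gives an $(L_i-1)$-gon at each multiple pole. By Lemma \ref{lem:insert} (i), a fiber of $\mathcal B^\circ$ over the torus is
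\begin{equation}\label{eq:dense}
 \big\{(\rho,(p_i))\ \big|\ p_i\in\Pi_{L_i-1}(\rho(\gamma_i))\big\},
\end{equation}
where $\rho$ is subject to the conditions defining $B$. This variety is irreducible, and in a general fiber of $\mathcal B$ it is dense. After removing a proper analytic subset from $U^\circ$, we may assume that \eqref{eq:dense} is dense in $\cM^{\fr}_\nu$ for every $\nu\in U^\circ$. Since $U^\circ$ is connected and dense and $\pi$ is open, $\cM^{\fr}_U$ is connected.

{\it Step 3.} By Step 1 and the identity theorem, the rank of $d(\Phi,f)$ is at most $\dim B$ on all of $\cM_U^{\fr}$. At the points of \eqref{eq:dense}, the rank of $d\Phi$ is $\dim B$. So $f$ is constant on the connected fibers $\prod_i\Pi_{L_i-1}(\rho(\gamma_i))$, and on \eqref{eq:dense} it is a holomorphic function $f_\nu(\rho)$. By Lemma \ref{lem:divisor}, $f_\nu$ is defined at every $\rho$ such that $\rho(\gamma_i)$ has distinct eigenvalues whenever $m_i=2$. By density, $f=f_\nu(\rho)$ at all points over $U^\circ$ with such monodromy. These points form a dense open subset.
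\end{proof}

\begin{corollary}
Let $C=\PP^1$, $n=1$ and $m_1\geq4$, and let $U$ be as in Theorem \ref{thm:ramified}. Then every holomorphic function on $\cM_U$ is constant on every fiber of $\pi$.
\end{corollary}

\begin{proof}
The monodromy is trivial, so the function is constant on the fibers over $U^\circ$. For two points of any other fiber, take local sections of $\pi$ through them and use continuity.
\end{proof}

Here the ramified fiber is biholomorphic to the affine variety $\Pi_{L-1}(I)/PGL_r(\C)$ of dimension $(r-1)(L-r-2)$. For $r=2$ and $m_1=4$ it is the Painlev\'e I surface, and the general fiber is a Painlev\'e II surface (\cite{Put-Saito}).

\section{Holomorphic functions on the unfolded moduli space}

Now we let the divisor vary. Then no condition on the exponent is needed.

\begin{theorem}\label{thm:unfolded}
Assume that $g\geq1$ or $d\geq4$. Let $U\subset\cN$ be a connected open set which meets $N$. Then every holomorphic function on $\cM_U$ is of monodromy type.
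\end{theorem}

We first treat the confluence of two simple poles. Fix numbers $u_a,\lambda_a$ with $\mathrm{Re}\,u_1>\cdots>\mathrm{Re}\,u_r$, and let $\nu(\varepsilon)$ be given by
\begin{equation}\label{eq:two}
 P=z^2-\varepsilon^2,\qquad\chi=\prod_a(T-u_a-\lambda_az).
\end{equation}
The residue eigenvalues at $\pm\varepsilon$ are $\theta_a^\pm=\lambda_a/2\pm u_a/(2\varepsilon)$. Put $c_i=\prod_{a>i}\ee(\lambda_a)$. Let $\overline Z$ be the variety of triples $(M,F^+,F^-)$, consisting of an element of $G$ and two complete flags, such that
\begin{equation}\label{eq:Z}
 \det(F_i^+,MF^-_{r-i})=c_i\det(F_i^+,F^-_{r-i})\qquad(0\leq i<r).
\end{equation}
The subscripts denote dimensions, and the same bases are used on both sides. Let $Z\subset\overline Z$ be the open subset where $F^+$ and $F^-$ are transverse.

By Theorem \ref{thm:RH}, $Z$ is the space of framed local connections with exponent $\nu(0)$. The flags $F^+$, $F^-$ and $MF^-$ are the Stokes filtrations in the directions $0$, $\pi$ and $-\pi$, and \eqref{eq:Z} fixes the formal monodromy.

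Let $\mathrm{Re}\,\varepsilon>0$ and let $\nu(\varepsilon)$ be non-resonant. A framed connection with this exponent is a pair $(M_+,M_-)\in\mathcal C_+\times\mathcal C_-$ of matrices with eigenvalues $h_a^\pm=\ee(\theta_a^\pm)$. Here $M_\pm$ is the monodromy in the half disc $\pm\mathrm{Re}(z\bar\varepsilon)>0$, the point $-1$ is reached along the upper half circle, and $M=M_+M_-$. Let $F^+$ be the eigenflag of $M_+$ in the order $h_1^+,\ldots,h_r^+$, and $F^-$ that of $M_-$ in the order $h_r^-,\ldots,h_1^-$. Then \eqref{eq:Z} holds, because $h_a^+h_a^-=\ee(\lambda_a)$.

Conversely, take a point of $Z$. There is a unique $M_+$ which preserves $F^+$, has the diagonal $(h_a^+)$ and sends $F^-$ to $MF^-$. By \eqref{eq:Z}, the matrix $M_-=M_+^{-1}M$ has the required eigenvalues on $F^-$. So we obtain a dense open embedding
\[
 \iota_\varepsilon\colon Z\longrightarrow\mathcal C_+\times\mathcal C_-,
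\]
as in \cite{LR} and \cite{HY}. In particular, $M$ maps $Z$ dominantly to the coset $\det M=c_0$, and the general fibers are connected by Theorem \ref{thm:HLRV}.

\begin{lemma}\label{lem:Z}
Outside a subset of codimension two, $\overline Z$ is smooth and $\overline Z\setminus Z$ is a union of smooth divisors $Z_1,\ldots,Z_{r-1}$. There are holomorphic functions $q_i\colon Z_i\to\C^*$, nowhere locally constant, with the following property. The map $\iota_\varepsilon$ extends holomorphically over any small disc transverse to $Z_i$ at a point where $q_i=h_i^+/h_{i+1}^+$.
\end{lemma}

\begin{proof}
Let $w,w'$ be the permutations which give the positions of $F^-$ and $MF^-$ relative to $F^+$, normalized so that the identity means transversality. Fixing them has codimension $l(w)+l(w')$ among all triples, where $l$ is the length. The determinant $\det(F_i^+,F_{r-i}^-)$ vanishes exactly when the simple reflection $s_i$ occurs in $w$. So on $\overline Z$ the same set $I$ of simple reflections occurs in $w$ and in $w'$.

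Replacing $M$ by $Mb$, where $b$ preserves $F^-$, multiplies the left sides of \eqref{eq:Z} by $r$ independent characters of $b$. So the $r-|I|$ equations with $i\notin I$ are independent, and the stratum has dimension $\dim Z-(l(w)+l(w')-|I|)$. Every component of $\overline Z$ has dimension at least $\dim Z$, so $Z$ is dense. The strata of codimension one are the sets $Z_i=\{w=w'=s_i\}$. Near $Z_i$, the two determinants in the $i$-th equation and the ratios in the other equations are part of a coordinate system on the space of triples. So $\overline Z$ is smooth there, and each of the two determinants is a local equation of $Z_i$.

Near $Z_i$, choose a holomorphic basis $v_1,\ldots,v_r$ adapted to $F^+$. Let $\mathcal U$ be the unipotent radical of the stabilizer of the partial flag $(F_j^+)_{j\neq i}$. The flags transverse to this partial flag form $\mathcal U\times\PP^1$, where $x\in\PP^1$ stands for the line spanned by $xv_i+v_{i+1}$. Write $F^-=(\sigma,x)$ and $MF^-=(\sigma',x')$. Then $x$ and $x'$ have simple poles along $Z_i$, and
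\[
 M_+=\sigma'\diag(h^+_a)\,(1+yE_{i,i+1})\,\sigma^{-1},\qquad y=\frac{h_{i+1}^+}{h_i^+}\,x'-x,
\]
where $E_{i,i+1}$ is a matrix unit. So $q_i=(x'/x)|_{Z_i}$ has the required property. Finally, if all the characters of $b$ except the $i$-th are $1$, then $M\mapsto Mb$ preserves $Z_i$ and multiplies $q_i$ by the $i$-th character. So $q_i$ is nowhere locally constant.
\end{proof}

\begin{proposition}\label{prop:two}
Let $\Omega$ be open in the coset $\det M=c_0$. Let $f(\varepsilon,x)$ be defined for $|\varepsilon|<\varepsilon_0$ and for all framed local connections $x$ with exponent $\nu(\varepsilon)$ and monodromy in $\Omega$. Suppose that $f$ is holomorphic on holomorphic families. Then, for non-resonant $\nu(\varepsilon)$ with $\mathrm{Re}\,\varepsilon>0$, the differential of $f(\varepsilon,\cdot)$ vanishes on the kernel of $d(M_+M_-)$ at every irreducible pair.
\end{proposition}

\begin{proof}
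By continuity, we may replace $\Omega$ by a small ball around a general point. Then the part $Z_\Omega$ of $Z$ over $\Omega$ is smooth over $\Omega$ with connected fibers. By Lemma \ref{lem:normal}, it is covered by charts, that is, holomorphic families $x(\varepsilon,p)$ with exponent $\nu(\varepsilon)$ and $x(0,p)=p$. In one chart, the implicit function theorem gives a family $\sigma(\varepsilon,M)$ with monodromy $M$. Put
\[
 H(\varepsilon,x)=f(\varepsilon,x)-f(\varepsilon,\sigma(\varepsilon,M(x))).
\]
Suppose that $H$ is not zero in all the charts. Let $j$ be its smallest order along $\varepsilon=0$, and put $u_\varepsilon=H/\varepsilon^j$.

Let $\varepsilon\to0$ through non-resonant values in a closed subsector of $\mathrm{Re}\,\varepsilon>0$. On the paths $z=\pm\varepsilon\coth(\varepsilon\tau)$, $\tau\geq\tau_0$, which tend to $\pm\varepsilon$, the system is $dy/d\tau=\mp A(z)y$. We have $z=O(|\varepsilon|+1/\tau)$. So for large $\tau_0$, the matrix $A(z)$ is uniformly close to a constant matrix with eigenvalues $u_a$. The filtrations by growth along these paths are the eigenflags $F^\pm$. By Lemma \ref{lem:dichotomy}, the triple $(M,F^+,F^-)$ of $x(\varepsilon,p)$ converges to $p$, locally uniformly. As in \eqref{eq:convergence}, the functions $u_\varepsilon\circ\iota_\varepsilon$ converge locally uniformly to a holomorphic function $u_0\not\equiv0$ on $Z_\Omega$, which is the limit of $u_\varepsilon$ in each chart.

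Take a small disc transverse to $Z_i$, and let $q$ be the value of $q_i$ at its center. For large positive integers $l$, define $\varepsilon_l$ by
\[
 \frac{u_i-u_{i+1}}{2\varepsilon_l}+\frac{\lambda_i-\lambda_{i+1}}{2}=l+\frac{\log q}{2\pi\sqrt{-1}}.
\]
Then $\varepsilon_l\to0$ and $\arg\varepsilon_l\to\arg(u_i-u_{i+1})\in(-\pi/2,\pi/2)$. Only countably many $\varepsilon$ are resonant, and $q_i$ is nowhere locally constant. So for a dense set of centers, all the $\varepsilon_l$ are non-resonant. By Lemma \ref{lem:Z} and the maximum principle, $u_0$ is locally bounded along $Z_i$. Hence it extends to the normalization of $\overline Z$ over $\Omega$, which is proper over $\Omega$. So $u_0$ is constant on the fibers of $Z_\Omega\to\Omega$. But it vanishes on $\sigma(0,M)$, which is a contradiction.

Thus $H$ vanishes in the charts. So $H(\varepsilon,\iota_\varepsilon(p))$ vanishes on a non-empty open set of pairs $(\varepsilon,p)$. By the identity theorem, it vanishes for all $p\in Z_\Omega$ and all the $\varepsilon$ in the statement. The image of $\iota_\varepsilon$ is dense, and the proposition follows.
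\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unfolded}]
Let $U^\circ\subset U$ be the set of non-resonant exponents whose local conjugacy classes are generic. Irreducible representations of $\pi_1(C\setminus D)$ exist, and their eigenvalues cover a Zariski open set by the first fact on \eqref{eq:product}. After removing a proper analytic subset from $U^\circ$, Theorem \ref{thm:HLRV} shows that the fibers of $\cM^{\fr}$ over $U^\circ$ are non-empty and connected. The set $U^\circ$ is connected and dense.

Take an embedded arc in $\Delta_i$ which joins two poles and avoids the others. By a move along the arc we mean a tangent vector to $\cM^{\fr}_\nu$ which changes only the two local monodromies in a neighborhood of the arc, keeping their product fixed. We claim that $df$ kills all the moves at a general point.

Choose $\nu^0\in U$ with one generic unramified double pole, lying in $\Delta_i$, and with all the other poles non-resonant. Take a small disc $\Delta'$ around the double pole. After an affine change of coordinate, the nearby exponents on $\Delta'$ have the form \eqref{eq:two}. Consider the manifold of pairs consisting of an exponent near $\nu^0$ and a compatible monodromy representation of $C\setminus(\Delta'\cup D)$. Since $g\geq1$ or $d\geq4$, it has a point over $\nu^0$ with an irreducible representation. Near this point, the first fact on \eqref{eq:product} gives coordinates $(\varepsilon^2,M,b')$ with the following meaning. The matrix $M$ is the monodromy around $\Delta'$, normalized by a scalar, and $b'$ determines the $u_a$, the $\lambda_a$ and the midpoint of the two poles. For each $b'$, gluing gives a function as in Proposition \ref{prop:two}. This proves the claim for one arc on a non-empty open set.

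The pull-back of $\cM^{\fr}$ to the universal cover of $U^\circ$ is connected. By the identity theorem, the claim holds for every arc obtained from this one by transport in $U^\circ$. Since $U$ meets $N$, loops in $U^\circ$ realize all the braids of the $m_i$ poles in $\Delta_i$. The braid group is transitive on the isotopy classes of arcs, so the claim follows.

Write $\rho(\gamma_i)=M_1\cdots M_m$ with $m=m_i$, and put $Q_j=M_1\cdots M_{j-1}$. Let $\mathfrak t_j\subset\mathfrak{sl}_r$ be the centralizer of $Q_jM_jQ_j^{-1}$, and $V_j$ its orthogonal complement for the trace form. Put $v_j=Q_j\,\delta M_j\,M_j^{-1}Q_j^{-1}$. The variations $(\delta M_j)$ which preserve the classes and the product correspond to
\[
 \Big\{(v_j)\in\bigoplus_jV_j\ \Big|\ \sum_jv_j=0\Big\}.
\]
The elements with at most two non-zero components are moves along arcs. At a general point, the sum $\mathfrak t_1+\mathfrak t_2+\mathfrak t_j$ is direct for every $j\geq3$. Indeed, as the exponents vary, the three matrices are general up to scalars, and directness holds for the diagonal subalgebra and its conjugates by general upper and lower unipotent matrices. Taking orthogonal complements gives
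\[
 V_j=(V_j\cap V_1)+(V_j\cap V_2).
\]
So we can remove $v_3,\ldots,v_m$ by moves, and what remains is a move. Hence $df$ vanishes along the fibers of $(\pi,\rho)$ at a general point.

If $(g,n)=(0,1)$, such a fiber is the connected manifold $\cM^{\fr}_\nu$. Otherwise, consider the dense open set where, for each $i$ with $m_i\geq2$, the matrix $\rho(\gamma_i)$ has distinct eigenvalues and the classes of $M_1,\ldots,M_m,\rho(\gamma_i)^{-1}$ are generic. There $(\pi,\rho)$ has constant rank. Its fibers are products of the varieties $\{M_1\cdots M_m=\rho(\gamma_i)\}$, which are connected by Theorem \ref{thm:HLRV}. In both cases $f$ is constant on these fibers.
\end{proof}

\section{Obstruction to unfolding the generalized isomonodromic deformation}

The resonances which accumulate at an irregular singular exponent also restrict the vector fields.

\begin{theorem}\label{thm:vector}
Let $S$ be a connected complex manifold and $S\to\cN$ a holomorphic map whose general value is non-resonant. Suppose that at a point $o\in S$ the exponent on $\Delta_1$ is generic unramified. Assume one of the following:
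\begin{enumerate}
\item[(a)] $g\geq2$;
\item[(b)] $S$ is open in $\cN$, and $g\geq1$ or $d\geq4$.
\end{enumerate}
Let $\xi$ be a holomorphic vector field on $S$ which lifts to a holomorphic vector field on $\cM_S$. Then $\xi(\theta_a-\theta_b)=0$ for the residue eigenvalues $\theta_a,\theta_b$ at any pole in $\Delta_1$.
\end{theorem}

\begin{proof}
Near $o$ we can write $\chi=\prod_a(T-\mu_a(z))$ modulo $P$ on $\Delta_1$, with $\mu_a$ holomorphic in the parameter. Pass to a finite normal cover of a neighborhood of $o$ on which a given root $z_1$ of $P$ is holomorphic. For $a\neq b$, the function
\[
 \eta=\frac1{\theta_a-\theta_b}=\frac{P'(z_1)}{\mu_a(z_1)-\mu_b(z_1)}
\]
is holomorphic and non-constant, and it vanishes over $o$. So the hypersurfaces $\eta=1/l$, $l\in\Z_{>0}$, accumulate there. Suppose that $\xi(\eta)\not\equiv0$. For large $l$, one of them has a component at whose general point $s$ the cover is unramified, the divisor is reduced and $\xi(\eta)\neq0$. Near $s$, this component is the whole set of resonant exponents. So the nearby points of the trajectory of $\xi$ through $s$ are non-resonant.

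The fiber $\cM_s$ contains a connection which is a direct sum of rank one connections near $z_1$, and whose representation of $\pi_1(C\setminus D)$ is irreducible. In case (a), take $A=\diag(\mu_a)$ on $\Delta_1$ and $A=K_{\nu_i}$ on the other discs. Put an irreducible pair on the second handle, and solve the relation on the first handle. This is possible because every element of $SL_r(\C)$ is a commutator. In case (b), there are irreducible representations whose local monodromy at $z_1$ is semisimple with one double eigenvalue. By the first fact on \eqref{eq:product}, they realize a Zariski open set of such eigenvalues, and so they realize those of the general point $s$. We extend such a local system over the poles by diagonal connections.

Since $\theta_a-\theta_b=l$, the local monodromy is scalar on the plane spanned by the solutions $(z-z_1)^{\theta_a}$ and $(z-z_1)^{\theta_b}$ of the two summands. We may give the larger eigenvalue $\theta_a$ to any line in this plane. The extension over $z_1$ depends exactly on this line, and holomorphically. The representation is irreducible, so we obtain an injective holomorphic map $\PP^1\to\cM_s$.

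For a short time, the flow of the lift of $\xi$ moves this compact curve into the fibers over the trajectory. On the new curves the traces of the representation of $\pi_1(C\setminus D)$ are constant. The representation is still irreducible, so its isomorphism class is constant. But a connection with a given non-resonant exponent is determined by this representation. This is a contradiction.
\end{proof}

In the generalized isomonodromic deformation of \cite{JMU}, the eigenvalues $u_1,\ldots,u_r$ of the leading term are independent variables. A global unfolding of it would give vector fields $\xi$ which lift to $\cM_S$ and move these eigenvalues in arbitrary directions. This is impossible by the following corollary.

\begin{corollary}\label{cor:vector}
In the situation of Theorem \ref{thm:vector}, suppose that the image of $\xi$ at $o$ is tangent to $N$.
\begin{enumerate}
\item[(i)] For distinct $a,b,c$, this tangent vector kills $(u_a-u_b)/(u_a-u_c)$. So for $r\geq3$ the generalized isomonodromic deformation has no holomorphic extension to $\cM_S$, even if the unfolded poles are allowed to move.
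\item[(ii)] If $\xi$ keeps the unfolded divisor fixed, then this tangent vector kills $u_a-u_b$. So for $r\geq2$ there is no extension to $\cM_S$ which keeps the divisor fixed, as the local lifts of \cite{Inaba-2} in these directions do.
\end{enumerate}
\end{corollary}

\begin{proof}
By the theorem, $\xi$ kills $(\mu_a-\mu_b)/(\mu_a-\mu_c)$ evaluated at any root of $P$. The average of these values over the roots is a holomorphic function on $\cN$ near the image of $o$. On $N$ it equals $(u_a-u_b)/(u_a-u_c)$, which proves (i). If $\xi$ fixes $P$, it also kills the values of $\mu_a-\mu_b$ at the roots, and averaging them proves (ii).
\end{proof}

\end{document}
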